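\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cc}{{^\frown}}
\newcommand{\till}{{\upharpoonright}}
\newcommand{\thru}{{\uparrow}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\G}{\boldsymbol{\Gamma}}
\newcommand{\SIGMA}{\boldsymbol{\Sigma}}
\newcommand{\DELTA}{\boldsymbol{\Delta}}
\newcommand{\kk}{\kappa^\kappa}
\newcommand{\klk}{\kappa^{<\kappa}}
\newcommand{\dk}{2^\kappa}
\newcommand{\dlk}{2^{<\kappa}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IV}{\mathbb{V}}
\newcommand{\Club}{\mathrm{Club}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Thr}{\mathrm{Thr}}
\newcommand{\Coh}{\mathrm{Coh}}
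\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\Pat}{\mathrm{Pat}}
\newcommand{\stem}{\mathrm{stem}}
\newcommand{\s}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Observation}[Thm]{Observation}

\begin{document}

\begin{frontmatter}
\title{The Extent of Solovay's Theorem on the Generalized Reals.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which definable subsets of $\kk$, for uncountable $\kappa$, admit Solovay's analysis after an inaccessible is collapsed to $\kappa^+$. There is a single obstruction, a pair of $\SIGMA^1_1$ sets defined by threads of coherent sequences. Threads also account for every definable counterexample to generalized Cohen, Miller, Laver, Mathias, Sacks and Silver measurability. We prove in ZFC that the club filter cannot play this role, answering a question of Friedman, Khomskii and Kulikov.
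\end{abstract}
\end{frontmatter}

\section{Introduction}

The study of \emph{regularity properties} on the \emph{generalized Baire space} $\kk$, where $\kappa$ is uncountable and $\klk=\kappa$, takes its bearings from Solovay's model. In that model all definable sets of ordinary reals are regular, and the reason is the following representation.

\begin{Thm}[Solovay \cite{Sol}]\label{solovay}
Let $\lambda$ be inaccessible and let $G$ be $\Col(\omega,{<}\lambda)$-generic. If $A\subseteq\omega^\omega$ is definable in $V[G]$ from a countable sequence of ordinals, then $A=\{x\mid V[G\till\alpha][x]\models\psi(x,a)\}$ for some $\alpha<\lambda$, $a\in V[G\till\alpha]$ and formula $\psi$.
\end{Thm}

Let us call sets of this form \emph{Solovay sets}. The theorem is false for $\Col(\kappa,{<}\lambda)$, because the quotient over a $\kappa$-real need not be a collapse: it may, for instance, shoot a club through that real. No other choice of model restores regularity.

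\begin{Thm}[Halko-Shelah \cite{HS}; Friedman-Khomskii-Kulikov \cite{FKK}]
For each of $\kappa$-Cohen, $\kappa$-Miller, $\kappa$-Laver, $\kappa$-Mathias, $\kappa$-Sacks and $\kappa$-Silver forcing, a version of the club filter is a non-measurable $\SIGMA^1_1$ set.
\end{Thm}

At the end of \cite{FKK} two problems are raised. The first is whether the club filter is, up to a suitable equivalence, the only $\SIGMA^1_1$ counterexample. The second is to explain why it refutes some regularity properties and spares others.

Positive results have so far been obtained by steering around the bad quotients. In this way Schlicht \cite{Sch} proved the perfect set property and the determinacy of the long Banach-Mazur game for definable sets. Laguzzi \cite{Lag} treated variants of Silver and Miller measurability without club-splitting, and Schlicht and Szir\'aki \cite{SS} proved the open dihypergraph dichotomy. L\"ucke and Schlicht \cite{LS} showed that, after the collapse, sets of the form $\{x\mid V[x,y]\models\psi(x,y)\}$ still have the Baire property.

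\bigskip
Here we describe the definable sets for which Solovay's analysis fails. Fix a bijection $\code{\cdot,\cdot}:2\times[\kappa]^{<\kappa}\to\kappa$, and for $i<2$ let
$$\Thr_i:=\{x\in\kk\mid \exists C\text{ club }\forall\alpha\in C\ (x(\alpha)=\code{i,C\cap\alpha})\}.$$
These are disjoint $\SIGMA^1_1$ sets. They differ from the club filter in that $x$ has to record the initial segments of the club. Let $\Coh$ be the closed set of those $x$ which code a coherent sequence (Definition \ref{coh}). The following hold after collapsing an inaccessible to $\kappa^+$.
\begin{enumerate}
\item A definable set $A$ fails to be a Solovay set if and only if a continuous function on $\Coh$ maps $\Thr_1\cap\Coh$ into $A$ and $\Thr_0\cap\Coh$ into its complement (Theorem \ref{main}). For $\kappa=\omega_1$, the Solovay sets are exactly the definable sets all of whose continuous preimages have the Baire property (Corollary \ref{omega1}).
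\item If a definable set is non-measurable for any of the six forcings, then one of its continuous preimages separates $\Thr_1$ from $\Thr_0$ (Corollary \ref{basis}).
\item For classes of definable sets closed under continuous preimages, the six regularity properties reduce to exactly two. Each of the two is characterized by ``twisted'' club filters (Theorem \ref{four} and Corollaries \ref{two} and \ref{strict}).
\end{enumerate}
Thus there is a least counterexample, even among all definable sets. However, it is not the club filter.
\begin{enumerate}
\setcounter{enumi}{3}
\item ZFC proves that there is a $\SIGMA^1_1$ set, non-measurable for $\kappa$-Cohen, $\kappa$-Miller, $\kappa$-Laver and $\kappa$-Mathias forcing, to which the club filter is not reducible by any Baire measurable function (Theorem \ref{zfc}).
\end{enumerate}
Concerning the second problem, we show that after adding $\kappa^+$ Cohen subsets of $\kappa$, all definable sets are Silver measurable as soon as the clubs in the definition are replaced by the positive sets of an arbitrary ideal (Theorem \ref{coideal}). This answers a question of Laguzzi \cite{Lag}.

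\bigskip
Section \ref{s2} collects background material, and Section \ref{s3} introduces twisted club filters. The dichotomy is proved in Section \ref{s4} and applied to regularity properties in Section \ref{s5}. Section \ref{s6} contains the ZFC result, and Section \ref{s7} lists what remains open.

\section{Generalized reals and generic extensions}\label{s2}

Throughout, $\kappa$ is regular and uncountable with $\klk=\kappa$. The length of a sequence $s$ is $|s|$, and the sets $[s]=\{x\mid s\subseteq x\}$ generate the topologies of $\kk$ and $\dk$. \emph{Meager} means a union of $\kappa$ nowhere dense sets. We say that $A$ \emph{separates $X$ from $Y$} if $X\subseteq A$ and $A\cap Y=\varnothing$.

\subsection{Trees and measurability}

We use the forcings of \cite[Example 3.2]{FKK}. Their conditions are pruned ${<}\kappa$-closed trees in which every node has a splitting extension and increasing unions of fewer than $\kappa$ splitting nodes are splitting. The \emph{stem} is the shortest splitting node, and $T\thru s$ is the set of nodes of $T$ comparable with $s$.
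\begin{itemize}
\item $\IC_\kappa$ consists of the trees $\klk\thru s$.
\item $\IS_\kappa$ consists of all subtrees of $\dlk$ of the kind just described. $\IV_\kappa$ consists of the uniform ones, and as in \cite{FKK} it is considered only for inaccessible $\kappa$.
\item The trees in $\IM_\kappa$, $\IL_\kappa$ and $\IR_\kappa$ consist of increasing sequences, and each splitting node has a club of successors. In $\IL_\kappa$ all nodes above the stem split. In $\IR_\kappa$ the stem is followed by all increasing sequences from one club. The continuity requirement imposed on $\IM_\kappa$ in \cite{FKK} plays no role below.
\end{itemize}
All six are ${<}\kappa$-closed and closed under $T\mapsto T\thru s$. For $S\in\IS_\kappa$, we write $\iota_S$ both for the canonical isomorphism of $\dlk$ onto the splitting nodes of $S$ and for the induced homeomorphism of $\dk$ onto $[S]$.

A set is \emph{$\IP$-null} if it is disjoint from $[S]$ for densely many $S\in\IP$, and \emph{$\IP$-meager} if it is a union of $\kappa$ such sets. A set $A$ is \emph{$\IP$-measurable} if, for densely many $S$, one of $[S]\cap A$ and $[S]\setminus A$ is $\IP$-meager. We write $\G(\IP)$ if all sets in $\G$ are $\IP$-measurable.

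\begin{Fact}[{\cite[Lemmas 2.7, 3.8 and 4.9]{FKK}}]\label{fkk} $\;$
\begin{enumerate}
\item $\SIGMA^1_1$ statements are absolute for ${<}\kappa$-closed forcing.
\item $\IC_\kappa$-measurability is the Baire property.
\item If $\G$ is closed under continuous preimages, then $\G(\IC_\kappa)\Rightarrow\G(\IM_\kappa)\Rightarrow\G(\IS_\kappa)$.
\end{enumerate}
\end{Fact}

\subsection{Two models}

Let $\IK$ be either $\Col(\kappa,{<}\lambda)$ with $\lambda>\kappa$ inaccessible, or $\Add(\kappa,\lambda)$ with $\lambda=\kappa^+$. For a generic $G\subseteq\IK$ we call $V[G]$ the \emph{Solovay model} or the \emph{Cohen model}, respectively. A forcing is \emph{small} if its size is below $\lambda$. A set is \emph{definable} if it is definable in $V[G]$ from a $\kappa$-sequence of elements of $V$. This includes all projective sets and is preserved by continuous preimages.

\begin{Fact}\label{models} $\;$
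\begin{enumerate}
\item $\IK$ is weakly homogeneous and has the $\lambda$-c.c. Every $\kappa$-sequence of elements of $V$ in $V[G]$ lies in some $V[G\till\alpha]$ with $\alpha<\lambda$, and $V[G]$ is a $\IK$-generic extension of $V[G\till\alpha]$.
\item If $R$ is small and ${<}\kappa$-closed, then $R\times\IK$ is forcing equivalent to $\IK$.
\item In $V[G]$ all $\DELTA^1_1$ sets have the Baire property.
\end{enumerate}
\end{Fact}

The first two items are standard; see \cite{Cum}. The third is \cite[Theorem 49]{FHK} for the Cohen model, and the Solovay model is a Cohen model over another Solovay model. By the first item we may always move the parameters of a definition into the ground model.

\subsection{Good generics}

\begin{Def}
Let $R\in V$ be small. A filter $g\subseteq R$ in $V[G]$ is \emph{good} if it is $V$-generic and $V[G]$ is a $\IK$-generic extension of $V[g]$.
\end{Def}

By Fact \ref{models}, every small ${<}\kappa$-closed forcing has a good filter. Producing further good filters by exhibiting a closed quotient is the method of Schlicht \cite{Sch}. We need it in the following form.

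\begin{Lem}\label{good}
Let $\IA\in V$ be a small, pruned, ${<}\kappa$-closed tree of sequences of length ${<}\kappa$. In $V[G]$, let $w$ be a good generic branch of $\IA$ and let $D\subseteq\kappa$ be a club.
\begin{enumerate}
\item Let $x\in\dk$. Suppose a function in $V$ assigns to each $\sigma\in\IA$ and $s\in2^{|\sigma|}$ an extension $\sigma*s\in\IA$ of $\sigma$. Then $(w\till\delta)*(x\till\delta)\subseteq w$ for some $\delta\in D$.
\item Let $R\in V$ be a small forcing in which decreasing sequences of length ${<}\kappa$ have infima. Let $\seq{p_\delta\mid\delta\in D}$ be decreasing in $R$ and take infima at limit points of $D$. Suppose a function in $V$ assigns to each $\sigma\in\IA$ and $q\in R$ an extension $\sigma*q\in\IA$ of $\sigma$, such that for all $\delta\in D$ and $q\leq p_\delta$,
$$(w\till\delta)*q\subseteq w\ \Longrightarrow\ \exists\delta'\in D\ (p_{\delta'}\leq q).$$
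Then the conditions $p_\delta$ generate a good filter on $R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $V[G]=V[w][G']$. For some $\beta<\lambda$, all the given objects lie in $V[g^*]$, where $g^*$ is the good filter on $\IA\times\IK\till\beta$ determined by $w$ and $G'\till\beta$. Fix names for them, and work below a condition in $g^*$ which forces the hypotheses.

The \emph{height} of a condition $(\sigma,k)$ is $|\sigma|$. Let $E$ be the set of conditions which force their own height $\delta$ into $\dot D$ and decide $\dot x\till\delta$ (in part 1) or $\dot p_\delta$ (in part 2). Then $E$ is closed under unions of decreasing sequences of length ${<}\kappa$. It is also dense. Indeed, choose decreasing conditions $r_n$ of height $\delta_n$ such that $r_{n+1}$ forces some $\gamma_n\in(\delta_n,\delta_{n+1})$ into $\dot D$ and decides $\dot x\till\gamma_n$ or $\dot p_{\gamma_n}$. Their union is in $E$.

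\medskip\noindent
1. If $(\sigma,k)\in E$ forces $\dot x\till|\sigma|=s$, then $(\sigma*s,k)$ forces the conclusion.

\medskip\noindent
2. For $r=(\sigma,k)\in E$ let $\pi(r)$ be the value which $r$ gives to $\dot p_{|\sigma|}$. The map $\pi$ preserves the order and infima of decreasing sequences of length ${<}\kappa$. If $q\leq\pi(r)$, then $(\sigma*q,k)$ forces some $\dot p_{\delta'}$ below $q$, so it has an extension $r'\in E$ with $\pi(r')\leq q$. Hence $\pi$ is a projection.

It follows that $\pi[g^*\cap E]$ generates a $V$-generic filter $g$, which is the filter generated by the $p_\delta$. Moreover $V[g^*]$ is an extension of $V[g]$ by $\{r\in E\mid\pi(r)\in g\}$. This forcing is small. It is ${<}\kappa$-closed, because the generic filter $g$ contains the infima of its decreasing sequences of length ${<}\kappa$. By Fact \ref{models} (2), applied in $V[g]$, the filter $g$ is good.
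\end{proof}

\section{Twisted club filters}\label{s3}

\subsection{Twists}

\begin{Def}
Let $\mu\in\{2,\kappa\}$. A \emph{twist} is a function $F:\mu^{<\kappa}\times[\kappa]^{<\kappa}\to\mu$. The associated \emph{twisted club filter} is the $\SIGMA^1_1$ set
$$\Club_F:=\{x\in\mu^\kappa\mid\exists C\text{ club }\forall\alpha\in C\ (x(\alpha)=F(x\till\alpha,C\cap\alpha))\}.$$
We call $C$ a \emph{witness} for $x$. If $\mu=2$ we call $F$ and $\Club_F$ \emph{binary}.
\end{Def}

The constant binary twists give the club filter $\Club$ and the nonstationary ideal $\NS$. The argument of \cite{HS} and \cite[Theorem 3.10]{FKK} is not affected by twisting.

\begin{Lem}\label{positive}
$\Club_F$ is nonmeager in every basic open subset of $\mu^\kappa$. If $F$ is binary, $\IP\in\{\IS_\kappa,\IV_\kappa\}$ and $T\in\IP$, then $\Club_F\cap[T]$ is not $\IP$-meager.
\end{Lem}

\begin{proof}
For the first assertion let $\IP$ be Cohen forcing on $\mu^{<\kappa}$. Let $T\in\IP$ and let $X_\alpha$, $\alpha<\kappa$, be $\IP$-null. We build decreasing conditions $T_\alpha\leq T$ and nodes $s_\alpha$ which split in $T$ and in every $T_\beta$ with $\beta<\alpha$. Let $s_0=\stem(T)$ and take unions at limits. Given $s_\alpha$, let $j=F(s_\alpha,\{|s_\beta|\mid\beta<\alpha\})$. Choose $T_\alpha$ below the restrictions of all earlier trees to $s_\alpha\cc\seq{j}$, with $[T_\alpha]\cap X_\alpha=\varnothing$, and let $s_{\alpha+1}=\stem(T_\alpha)$. Then $\bigcup_\alpha s_\alpha$ lies in $\Club_F\cap[T]$ and in no $X_\alpha$.
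\end{proof}

A function $f$ on $\dk$ is \emph{Lipschitz} if $f(a)(\alpha)$ depends only on $a\till(\alpha+1)$.

\begin{Lem}\label{lipschitz} $\;$
\begin{enumerate}
\item For every $S\in\IS_\kappa$ and binary twist $F$ there is a binary twist $F'$ with $\iota_S[\Club_{F'}]\subseteq\Club_F$. If $F$ is constant, we can take $F'=F$.
\item For every Baire measurable $f:\dk\to\mu^\kappa$ there is $S\in\IS_\kappa$ such that $f\circ\iota_S$ is Lipschitz.
\end{enumerate}
\end{Lem}

\begin{proof}
1. Let $F'(u,c)=F(\iota_S(u),\{|\iota_S(u\till\alpha)|\mid\alpha\in c\cap|u|\})$. The normal function $\alpha\mapsto|\iota_S(a\till\alpha)|$ maps a witness for $a$ onto a witness for $\iota_S(a)$.

2. The function $f$ is continuous on an intersection $Y$ of dense open sets $U_\alpha$, $\alpha<\kappa$. Choose $\iota_S(u\cc\seq j)\supseteq\iota_S(u)\cc\seq j$ so that $[\iota_S(u\cc\seq j)]$ is contained in $U_{|u|}$ and $f(x)(|u|)$ is the same for all its elements $x\in Y$. Take unions at limits.
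\end{proof}

\subsection{Threads}

The set $\Thr_i$ is the twisted club filter given by $F(s,c)=\code{i,c}$. A witness for $x\in\Thr_i$ is called a \emph{thread} of $x$ of \emph{colour} $i$. Two threads of $x$ meet in a club, so they are equal and have the same colour. In particular $\Thr_0\cap\Thr_1=\varnothing$, and by Lemma \ref{positive} no set with the Baire property separates them.

\begin{Observation}\label{universal}
For any twists $F_0,F_1$ there is a continuous $f:\kk\to\mu^\kappa$ with $f[\Thr_i]\subseteq\Club_{F_i}$ for $i<2$. Namely, if $x(\alpha)=\code{i,c}$, let $f(x)(\alpha)=F_i(f(x)\till\alpha,c)$.
\end{Observation}

\begin{Def}\label{coh}
Let $x$ be a sequence in $\kappa$ of length ${\leq}\kappa$. An ordinal $\alpha<|x|$ is \emph{valid} if $x(\alpha)=\code{i,c}$, where $c$ is a relatively closed subset of $\alpha$ and $x(\gamma)=\code{i,c\cap\gamma}$ for all $\gamma\in c$. We then write $c_\alpha$ for $c$ and call $i$ the colour of $\alpha$.

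The sequence $x$ is \emph{coherent} if every limit ordinal $\delta<|x|$ is valid and $c_\delta$ is cofinal in $\delta$. Let $\Coh$ be the closed set of coherent $x\in\kk$. Let $Q_\Coh$ be the tree of initial segments of coherent sequences of successor length, ordered by extension.
\end{Def}

Every $\gamma\in c_\alpha$ is valid, with the same colour as $\alpha$ and with $c_\gamma=c_\alpha\cap\gamma$. The tree $Q_\Coh$ is a version of the usual forcing for adding a $\square(\kappa)$-sequence. The next lemma rests on the familiar fact that such a forcing becomes closed when a thread is added along with the sequence.

\begin{Lem}\label{threads}
In the Solovay model, for every $s\in Q_\Coh$ and $i<2$, some $x\in\Thr_i\cap\Coh$ extending $s$ is $Q_\Coh$-generic over $V$.
\end{Lem}

\begin{proof}
List the dense open subsets of $Q_\Coh$ from $V$ as $\seq{U_\alpha\mid\alpha<\kappa}$. Let $s_0\supseteq s$ be coherent of successor length. Given $s_\alpha$, append the value $\code{i,\{|s_\beta|\mid\beta<\alpha\}}$, and extend the result to some $s_{\alpha+1}\in U_\alpha$ of successor length. Take unions at limits; there the appended value keeps the sequence coherent. Then $\{|s_\alpha|\mid\alpha<\kappa\}$ is a thread of $x=\bigcup_\alpha s_\alpha$.
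\end{proof}

\begin{Lem}\label{closed}
If $\kappa=\omega_1$, then $\RO(Q_\Coh)\setminus\{0\}$ has a dense $\sigma$-closed subset.
\end{Lem}

\begin{proof}
Let $Q^*$ consist of the coherent $s$ of countable limit length which have a valid ordinal, and in which every valid $\gamma$ belongs to $c_\beta$ for cofinally many valid $\beta<|s|$. This set is closed under unions of countable chains.

Given $s\in Q^*$, choose valid $\gamma_n$ cofinal in $|s|$ with $\gamma_n\in c_{\gamma_{n+1}}$. They have a common colour $i$, and appending $\code{i,\bigcup_nc_{\gamma_n}}$ to $s$ gives a coherent sequence. So $Q^*\subseteq Q_\Coh$.

For density, take a coherent sequence of successor length and append $\code{0,\varnothing}$. Then append $\omega$ values of the form $\code{i,c_\gamma\cup\{\gamma\}}$, where $\gamma$ is an earlier valid ordinal of colour $i$, using every valid ordinal, old or new, infinitely often. Finally, nodes of successor length split, so the Boolean order on $Q^*$ is the order of extension.
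\end{proof}

\section{The dichotomy}\label{s4}

In this section $V[G]$ is the Solovay model.

\subsection{Solovay sets}

By a \emph{formula} we now mean an expression built from the atoms ``$x(\alpha)=\xi$'', for $\alpha,\xi<\kappa$, by negation and by disjunction of arbitrary sets of formulas. The satisfaction relation $x\models\theta$ is absolute.

\begin{Def}
A \emph{Solovay set} is a set of the form $\{x\in\kk\mid x\models\theta\}$, where $\theta$ is a formula in $V[G\till\alpha]$ for some $\alpha<\lambda$.
\end{Def}

\begin{Thm}\label{main}
In the Solovay model, exactly one of the following holds for any two definable sets $A_0,A_1\subseteq\kk$.
\begin{enumerate}
\item Some Solovay set separates $A_1$ from $A_0$.
\item There is a continuous $f:\Coh\to\kk$ with $f[\Thr_i\cap\Coh]\subseteq A_i$ for $i<2$.
\end{enumerate}
If $\kappa=\omega_1$, the theorem remains true with $\kk$ in place of $\Coh$.
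\end{Thm}

We first recall that everything a name is forced to satisfy follows from one formula.

\begin{Lem}[Folklore]\label{theta}
Let $R\in V$ be a forcing and $\dot x$ an $R$-name for an element of $\kk$. There is a formula $\theta_{\dot x}\in V$ such that $R$ forces $\dot x\models\theta_{\dot x}$, and such that in any generic extension of $V$, every $y\models\theta_{\dot x}$ satisfies all formulas from $V$ which $\dot x$ is forced to satisfy.
\end{Lem}

\begin{proof}
The values $\val{\dot x\models\eta}$ form a complete subalgebra $B$ of $\RO(R)$. For each $b\in B$ pick a formula $\eta_b$ with value $b$. Let $\theta_{\dot x}$ be the conjunction of $\eta_1$ with all equivalences $\eta\leftrightarrow\eta_{\val{\dot x\models\eta}}$ in which $\eta$ is an atom, or $\lnot\eta_b$ for some $b\in B$, or $\bigvee_{b\in Y}\eta_b$ for some $Y\subseteq B$. By induction on $\eta\in V$, any $y\models\theta_{\dot x}$ satisfies this equivalence for every $\eta$.
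\end{proof}

\begin{Remark}
If $y\models\theta_{\dot x}$, then $\{b\mid y\models\eta_b\}$ is a $V$-generic ultrafilter on $B$ which generates $V[y]$. Every $\kappa$-real in $V[G]$ satisfies some $\theta_{\dot x}$. By the forcing theorem, our Solovay sets are therefore exactly the sets of the form in Theorem \ref{solovay}.
\end{Remark}

Suppose that $A$ is defined by $\phi$, with parameters in $V$. An \emph{$A$-name} is a pair $(R,\dot x)$, where $R$ is the part of some $\IK\till\alpha$ below a condition, $\alpha<\lambda$, and $\dot x$ is a nice $R$-name for an element of $\kk$ such that $R$ forces ``$\IK$ forces $\phi(\dot x)$''. In this case
$$\dot x^g\in A\quad\text{for every good }g\subseteq R.$$
Let $\eta_A\in V$ be the disjunction of the formulas $\theta_{\dot x}$ over all $A$-names. By Fact \ref{models} (1), every element of $A$ is the value of an $A$-name under some $G\till\alpha$, and so satisfies $\eta_A$.

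\subsection{Constructing the reduction}

The next lemma is the heart of the proof. It starts from a real which looks, from the point of view of $V$, both like a value of an $A_0$-name and like a value of an $A_1$-name. The input $x$ of the reduction tells us at each stage which earlier attempt to build a generic filter should be continued. Coherence ensures that some attempt survives every limit stage, and a thread is an attempt which succeeds.

\begin{Lem}\label{reduction}
Let $(R_i,\dot x_i)$ be an $A_i$-name for $i<2$. Let $Q\in V$ be a forcing and $\dot y$ a $Q$-name for an element of $\kk$ which is forced to satisfy $\theta_{\dot x_0}\wedge\theta_{\dot x_1}$. Let $B$ be the complete Boolean algebra of all values $\val{\dot y\models\eta}$.
\begin{enumerate}
\item There is a continuous $f:\Coh\to\kk$ with $f[\Thr_i\cap\Coh]\subseteq A_i$ for $i<2$.
\item If, in $V$, $B\setminus\{0\}$ has a dense ${<}\kappa$-closed subset, there is a continuous $f:\kk\to\kk$ with $f[\Thr_i]\subseteq A_i$ for $i<2$.
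\end{enumerate}
\end{Lem}

\begin{proof}
In $V$, define $j_i:B\to\RO(R_i)$ by
$$j_i(\val{\dot y\models\eta}):=\val{\dot x_i\models\theta_{\dot y}\wedge\eta}.$$
This is well defined by Lemma \ref{theta} for $\dot y$, and it preserves joins and nonempty meets. If $\val{\dot y\models\eta}\neq0$, some generic extension contains a real satisfying $\theta_{\dot x_i}\wedge\theta_{\dot y}\wedge\eta$. By Lemma \ref{theta} for $\dot x_i$, the name $\dot x_i$ is then not forced to satisfy $\lnot(\theta_{\dot y}\wedge\eta)$. Hence $j_i(b)\neq0$ whenever $b\neq0$.

For $p\in R_i$ with $p\leq j_i(1)$, let $\pi_i(p)$ be the least $b\in B$ with $p\leq j_i(b)$. It is nonzero, and by its minimality
\begin{equation}\label{compatible}
0\neq b\leq\pi_i(p)\ \Longrightarrow\ p\text{ is compatible with }j_i(b).
\end{equation}

In part 1 let $X=\Coh$ and $B^*=B\setminus\{0\}$. In part 2 let $X=\kk$ and let $B^*$ be the dense ${<}\kappa$-closed set. Fix well-orders of $B^*$, $R_0$ and $R_1$ in $V$, and a good generic branch $w$ of the tree $\IA=(R_0\cup R_1)^{<\kappa}$.

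\s{The construction.} Let $x\in X$. We define a decreasing sequence $\seq{b_\alpha\mid\alpha<\kappa}$ in $B^*$, and for each valid $\alpha$ of colour $i$ a condition $p_\alpha\in R_i$. Write
$$\bar b_\alpha:=\bigwedge_{\beta<\alpha}b_\beta,\qquad \bar p_\alpha:=\inf\{p_\gamma\mid\gamma\in c_\alpha\},$$
where an empty infimum is the largest element. We require that $b_\alpha$ decides $\dot y\till\alpha$, and that for valid $\alpha$ of colour $i$,
\begin{equation}\label{invariant}
p_\alpha\leq\bar p_\alpha,\qquad p_\alpha\leq j_i(\bar b_\alpha),\qquad b_\alpha\leq\pi_i(p_\alpha).
\end{equation}
Every proper initial segment of the construction lies in $V$, and $\seq{p_\gamma\mid\gamma\in c_\alpha}$ is decreasing by (\ref{invariant}). So the infima exist.

\s{Claim.} \emph{Suppose the construction has been carried out below $\alpha$. Then $\bar b_\alpha\neq0$. If $\alpha$ is valid of colour $i$, then $\bar p_\alpha$ is compatible with $j_i(\bar b_\alpha)$. If in addition $\alpha$ is a limit and $c_\alpha$ is cofinal in it, then $\bar p_\alpha\leq j_i(\bar b_\alpha)$.}

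\begin{proof}[Proof of Claim]
Consider the last case first. For $\beta<\alpha$ pick $\gamma\in c_\alpha$ above $\beta$. Then $\bar p_\alpha\leq p_\gamma\leq j_i(\bar b_\gamma)\leq j_i(b_\beta)$. As $j_i$ preserves meets, $\bar p_\alpha\leq j_i(\bar b_\alpha)$, and in particular $\bar b_\alpha\neq0$.

If $X=\Coh$, this case covers all limit ordinals. So in all remaining cases either $\alpha$ is not a limit or $B^*$ is ${<}\kappa$-closed, and again $\bar b_\alpha\neq0$. Suppose that $\alpha$ is valid. Then $c_\alpha$ is empty or has a largest element $\gamma$. In the first case use $j_i(\bar b_\alpha)\neq0$. In the second case $\bar p_\alpha=p_\gamma$ and $\bar b_\alpha\leq b_\gamma\leq\pi_i(p_\gamma)$, so (\ref{compatible}) applies.
\end{proof}

If $\alpha$ is not valid, let $b_\alpha$ be the first element of $B^*$ below $\bar b_\alpha$ which decides $\dot y\till\alpha$. Suppose $\alpha$ is valid of colour $i$. If $w(\alpha)$ is an element of $R_i$ below both $\bar p_\alpha$ and $j_i(\bar b_\alpha)$, let $p_\alpha=w(\alpha)$. Otherwise let $p_\alpha$ be the first such element. Then $\pi_i(p_\alpha)\leq\bar b_\alpha$, and we let $b_\alpha$ be the first element of $B^*$ below $\pi_i(p_\alpha)$ which decides $\dot y\till\alpha$.

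Let $f(x)\till\alpha$ be the value which $b_\alpha$ gives to $\dot y\till\alpha$. It depends only on $x\till(\alpha+1)$, so $f$ is continuous.

\s{The verification.} Suppose that $x\in X$ has a thread $C$ of colour $i$. Each $\alpha\in C$ is valid of colour $i$, with $c_\alpha=C\cap\alpha$. Let $D$ be the set of limit points of $C$. The sequence $\seq{\bar p_\delta\mid\delta\in D}$ is decreasing and takes infima at limit points.

If $\delta\in D$ and $w(\delta)=q\leq\bar p_\delta$, then $q\leq j_i(\bar b_\delta)$ by the Claim. Hence $p_\delta=q$, and $\bar p_{\delta'}\leq q$ for all $\delta'>\delta$ in $D$. By Lemma \ref{good} (2) with $\sigma*q=\sigma\cc\seq q$, the conditions $\bar p_\delta$ generate a good filter $g\subseteq R_i$.

For $\alpha<\delta\in D$ we have $\bar p_\delta\leq j_i(b_\alpha)$, so $\bar p_\delta$ forces $f(x)\till\alpha\subseteq\dot x_i$. Therefore $f(x)=\dot x_i^g\in A_i$.
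\end{proof}

\begin{Cor}\label{generic}
Let $A_0,A_1$ be definable with parameters in $V$. Let $Q\in V$ be a forcing such that $\RO(Q)\setminus\{0\}$ has a dense ${<}\kappa$-closed subset, and let $\dot y$ be a name for an element of $\kk$ such that every element of $\RO(Q)$ has the form $\val{\dot y\models\eta}$. Suppose that for all $q\in Q$ and $i<2$ there is a $V$-generic $h\ni q$ in $V[G]$ with $\dot y^h\in A_i$. Then there is a continuous $f:\kk\to\kk$ with $f[\Thr_i]\subseteq A_i$ for $i<2$.
\end{Cor}

\begin{proof}
No condition forces $\dot y\models\lnot\eta_{A_i}$, so $Q$ forces $\dot y\models\eta_{A_0}\wedge\eta_{A_1}$. Some $q$ forces $\dot y$ to satisfy one particular disjunct of each. Apply Lemma \ref{reduction} (2) below $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that the parameters of $A_0$ and $A_1$ are in $V$. If no $x\in V[G]$ satisfies both $\eta_{A_0}$ and $\eta_{A_1}$, then $\eta_{A_1}$ defines a Solovay set separating $A_1$ from $A_0$. Otherwise some $x\in V[G]$ satisfies $\theta_{\dot x_0}\wedge\theta_{\dot x_1}$ for suitable $A_i$-names. Take a $\IK$-name $\dot y$ for $x$ and a condition forcing this. Then Lemma \ref{reduction} (1) gives the second alternative.

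Suppose that both alternatives hold. The function $f$ is coded by a subset of $\kappa$. Substituting this code into the formula for the separating set, we obtain a formula $\theta$ in some $V[G\till\alpha]$ which is true on $\Thr_1\cap\Coh$ and false on $\Thr_0\cap\Coh$. We may assume $\theta\in V$. Some $s\in Q_\Coh$ decides whether the generic sequence satisfies $\theta$, and this contradicts Lemma \ref{threads}.

Finally let $\kappa=\omega_1$. By Lemmas \ref{threads} and \ref{closed}, Corollary \ref{generic} applies to $Q_\Coh$ and the sets $\Thr_i\cap\Coh$. It gives a continuous $f_0:\kk\to\kk$ with $f_0[\Thr_i]\subseteq\Thr_i\cap\Coh$. Since $\Thr_i$ is dense and $\Coh$ is closed, $f_0$ maps into $\Coh$. Composing with $f_0$ turns a function as in the second alternative into one defined on $\kk$. For the converse, restrict to $\Coh$.
\end{proof}

\section{Regularity properties for definable sets}\label{s5}

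In this section $\G$ is a class of definable subsets of $\kk$ and $\dk$ which is closed under continuous preimages.

\subsection{Cohen, Miller, Laver and Mathias measurability}

The first lemma is proved in ZFC. It uses the known device of reading a Cohen $\kappa$-real off a club-splitting tree; see \cite{BBFM,Lag2,KKLW}. We also use the following fact from \cite[Lemma 3.2]{Sch}. Suppose that $u\mapsto t_u$ maps $\klk$ to $\klk$, preserves proper extension and unions of chains, and that $\{t_{u\cc\seq\xi}\mid\xi<\kappa\}$ is dense above $t_u$ for each $u$. Then $\{\bigcup_\alpha t_{z\till\alpha}\mid z\in\kk\}$ is comeager in $[t_\varnothing]$.

\begin{Lem}\label{cohen}
If $A\subseteq\kk$ lacks the Baire property, then some continuous preimage of $A$ is non-measurable for each of $\IC_\kappa$, $\IM_\kappa$, $\IL_\kappa$ and $\IR_\kappa$.
\end{Lem}

\begin{proof}
Choose $t$ such that neither $A$ nor its complement is meager in any $[t']$ with $t'\supseteq t$. Let $\seq{v_\xi\mid\xi<\kappa}$ list the nonempty elements of $\klk$, each stationarily often. For $s$ of length ${\leq}\kappa$ let $\varphi(s)=t\cc v_{s(0)}\cc v_{s(1)}\cc\cdots$. We show that $\varphi^{-1}[A]$ is as required. Let $\IP$ be one of the four forcings, let $T\in\IP$, and let $X_\alpha$, $\alpha<\kappa$, be $\IP$-null. It suffices to show that the image of $[T]\setminus\bigcup_\alpha X_\alpha$ under $\varphi$ is comeager in $[\varphi(\stem(T))]$.

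We define nodes $s_u$ for $u\in\klk$. If $|u|$ is a limit, $s_u$ is the union of the earlier nodes. Otherwise $s_u$ is the stem of a condition $T_u$, starting with $T_\varnothing=T$. In either case $s_u$ splits in all trees $T_{u'}$ with $u'\subseteq u$. So for each $\xi$ there is $\eta$ with $v_\eta=v_\xi$ such that $s_u\cc\seq\eta$ lies in all these trees. Choose $T_{u\cc\seq\xi}$ below their restrictions to $s_u\cc\seq\eta$, with no branch in $X_{|u|}$. Now apply the fact above to $t_u=\varphi(s_u)$.
\end{proof}

\begin{Thm}\label{four}
In the Solovay model, each of $\G(\IC_\kappa)$, $\G(\IM_\kappa)$, $\G(\IL_\kappa)$ and $\G(\IR_\kappa)$ is equivalent to the statement that no set in $\G$ separates $\Thr_1$ from $\Thr_0$.
\end{Thm}

\begin{proof}
Each of the four implies $\G(\IC_\kappa)$ by Lemma \ref{cohen}, and $\G(\IC_\kappa)$ implies the last statement by Lemma \ref{positive}. In view of Fact \ref{fkk} (3), it remains to show the following: if $\IP\in\{\IC_\kappa,\IL_\kappa,\IR_\kappa\}$ and $A$ is definable and not $\IP$-measurable, then a continuous preimage of $A$ separates $\Thr_1$ from $\Thr_0$.

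Let $A_1=A$ and $A_0=\kk\setminus A$. Choose $T\in\IP$ such that $[S]\cap A_i$ is not $\IP$-meager for any $S\leq T$ and $i<2$. We may assume that $T$ and the parameters are in $V$. We verify the hypotheses of Corollary \ref{generic} for $\IP^V$ below $T$ and its generic real $\dot y$.

If $S'\not\subseteq S$ and $s\in S'\setminus S$, then $S'\thru s$ is incompatible with $S$ and forces $\dot y\notin[S]$. So $\IP^V$ is separative and $S=\val{\dot y\in[S]}$. This gives the first two hypotheses.

Two conditions of $\IP$ are compatible if and only if each contains the stem of the other. Hence a maximal antichain $\mathcal A\in V$ has size at most $\kappa$, and it remains maximal in $V[G]$ by Fact \ref{fkk} (1). Thus the complement of $\bigcup_{S\in\mathcal A}[S]$ is $\IP$-null. In $V[G]$ there are only $\kappa$ such antichains. So for all $x$ outside a $\IP$-meager set, $\{S\in\IP^V\mid x\in[S]\}$ is a $V$-generic filter with generic real $x$. Each set $[S]\cap A_i$ with $S\leq T$ contains such an $x$, as required.
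\end{proof}

For $\IP=\IC_\kappa$ the last step is close to Schlicht's determinacy theorem \cite{Sch}, since a strategy for the player who moves at limits behaves like a twist.

\begin{Cor}\label{omega1}
In the Solovay model for $\kappa=\omega_1$, a definable set is a Solovay set if and only if all its continuous preimages in $\kk$ have the Baire property.
\end{Cor}

\begin{proof}
By Theorems \ref{main} and \ref{four}, both statements say that no continuous preimage separates $\Thr_1$ from $\Thr_0$.
\end{proof}

\begin{Remark}
Some restriction on $\kappa$ is needed here, and so $\Coh$ cannot be dropped from Theorem \ref{main}. Suppose that $\square(\kappa)$ fails in $V[G]$, as it does if $\kappa$ is weakly compact there. Then every $x\in\Coh$ has a thread, so $\Thr_1\cap\Coh$ is $\DELTA^1_1$. All its continuous preimages have the Baire property by Fact \ref{models} (3), but by Theorem \ref{main} it is not a Solovay set.
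\end{Remark}

\subsection{Sacks and Silver measurability}

In a $\kappa$-Sacks tree only one bit can be chosen at a limit node, and the obstructions become binary. The next theorem does not need an inaccessible above $\kappa$.

\begin{Thm}\label{sacks}
Work in the Cohen model or the Solovay model. Let $\IP\in\{\IS_\kappa,\IV_\kappa\}$, let $T\in\IP$ and let $A\subseteq\dk$ be definable. Then there is $S\leq T$ such that $[S]\subseteq A$, or $[S]\cap A=\varnothing$, or $\iota_S^{-1}[A]$ separates two binary twisted club filters.
\end{Thm}

\begin{proof}
Pulling back along $\iota_T$, we may assume that $T=\dlk$ and that the parameters are in $V$. Suppose that both $A_1=A$ and $A_0=\dk\setminus A$ meet $[S]$ for every $S\in\IP$. By Lemma \ref{lipschitz} (1), it suffices to find $S\in\IP$ and binary twists $F_i$ with $\Club_{F_i}\cap[S]\subseteq A_i$.

A \emph{pattern} is a pair $u=(u_0,u_1)$ of elements of $\dlk$, with $u_0=u_1$ if $\IP=\IV_\kappa$. The set $\Pat$ of patterns is ordered by coordinatewise extension. A sequence $b\in\Pat^\kappa$ determines a tree $T_b\in\IP$ as follows. Its stem is $\seq0\cc b(0)_0$. The splitting nodes following a splitting node $s$ are $s\cc\seq j\cc b(|s|)_j$ for $j<2$, and unions of splitting nodes split. Whether $s$ splits in $T_b$ depends only on $b\till|s|$.

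Let $\dot b$ name the generic sequence for $\Pat^{<\kappa}$. By Fact \ref{models}, the forcing $\Pat^{<\kappa}\times\IK$ forces that $[T_{\dot b}]$ meets both $A_0$ and $A_1$. So there are $\alpha<\lambda$ and names $\dot x_0,\dot x_1$ in the forcing $R=\Pat^{<\kappa}\times\IK\till\alpha$ for branches of $T_{\dot b}$, such that $\dot x_i^g\in A_i$ for every good $g\subseteq R$.

The following notions depend on $i<2$. A node $t\in\dlk$ \emph{accepts} $p\in R$ if for every $t'\supseteq t$ some $q\leq p$ forces $t'\subseteq\dot x_i$. It \emph{rejects} $p$ if $p$ forces $t\not\subseteq\dot x_i$. Note that:
\begin{itemize}
\item both properties pass to extensions of $t$;
\item a node which does not accept $p$ has an extension which rejects $p$;
\item if $t$ accepts $p$ and $p$ forces $s\subseteq\dot x_i$, then $s\subseteq t$;
\item $\seq0$ accepts the trivial condition.
\end{itemize}
A condition $p=(\sigma,k)$ is \emph{ready at $s$} if $|\sigma|=|s|$ and $p$ forces that $s$ is a splitting node of $T_{\dot b}$ lying on $\dot x_i$. As in the proof of Lemma \ref{good}, conditions which are ready at arbitrarily long nodes are dense. The infimum of a decreasing sequence of fewer than $\kappa$ ready conditions is ready at the union of their nodes. If $p$ is ready at $s$, call a pattern $u$ \emph{safe} for $p$ if $s\cc\seq j\cc u_j$ accepts $p$ for some $j<2$.

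\s{Claim 1.} \emph{The patterns which are safe for a ready condition form a dense open set. If $\IP=\IS_\kappa$, all patterns are safe.}

\begin{proof}[Proof of Claim]
There is no pattern $u$ such that both nodes $s\cc\seq j\cc u_j$ reject $p$. Indeed, appending $u$ to the first coordinate of $p$ forces one of them to lie on $\dot x_i$. For $\IS_\kappa$, an unsafe pattern would extend to such a $u$, one coordinate at a time. For $\IV_\kappa$, a pattern without safe extensions would extend to such a $u$ in two steps.
\end{proof}

In particular, every condition is accepted by some node.

\s{Claim 2.} \emph{If $t$ accepts $p$ and $\gamma<\kappa$, then densely many extensions of $t$ accept some $q\leq p$ which is ready at a node of length at least $\gamma$.}

\begin{proof}[Proof of Claim]
Given $t'\supseteq t$, choose $q\leq p$ which is ready at an extension of $t'$ of length at least $\gamma$. Any node accepting $q$ extends $t'$.
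\end{proof}

\s{Runs.} Fix a well-order of $R$ in $V$. Let $w=\seq{(b(\alpha),e(\alpha))\mid\alpha<\kappa}$ be a sequence in $\Pat\times R$, let $x\in\dk$ and let $C\subseteq\kappa$. The \emph{$i$-run} consists of ordinals $\gamma_\nu$ and conditions $p_\nu\geq p^+_\nu$. It starts with $\gamma_0=0$ and the trivial condition.
\begin{itemize}
\item $\gamma_{\nu+1}$ is the least $\gamma\in C$ above $\gamma_\nu$ such that $x\till\gamma$ splits in $T_b$ and accepts some $q\leq p^+_\nu$ which is ready at a node of length at least $\gamma_\nu$. Both $p_{\nu+1}$ and $p^+_{\nu+1}$ are the first such $q$.
\item At a limit $\nu$, let $\delta=\gamma_\nu$ be the supremum of the earlier ordinals and let $p_\nu$ be the infimum of the earlier conditions. Then $p_\nu$ is ready at $x\till\delta$, and we say that it is \emph{reached at $\delta$}. Put $t_j=(x\till\delta)\cc\seq j\cc b(\delta)_j$. If $e(\delta)\leq p_\nu$ and some $t_j$ accepts $e(\delta)$, let $p^+_\nu=e(\delta)$. Otherwise let $p^+_\nu=p_\nu$. The \emph{request} at $\delta$ is the least $j$ such that $t_j$ accepts $p^+_\nu$.
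\end{itemize}
The run stops if $\gamma_{\nu+1}$ or the request does not exist. Which condition is reached at $\delta$, if any, depends only on $w\till\delta$, $x\till\delta$ and $C\cap\delta$.

Let $\IA$ be the tree of those $\sigma\in(\Pat\times R)^{<\kappa}$ such that, for each $\delta<|\sigma|$, the pattern in $\sigma(\delta)$ is safe for every condition reached at $\delta$ by a $0$-run or $1$-run using $\sigma\till\delta$. This tree is small and ${<}\kappa$-closed. There are at most $2^{|\delta|}$ such runs, and $\kappa$ is inaccessible in the Silver case. So by Claim 1,
\begin{equation}\label{extend}
\forall\sigma\in\IA\ \forall u\in\Pat\ \forall q\in R\ \exists u'\text{ extending }u\quad\sigma\cc\seq{(u',q)}\in\IA.
\end{equation}
Let $w$ be a good generic branch of $\IA$, with first coordinates $b$, and let $S=T_b$. Let $F_i(s,c)$ be the request at $|s|$ of the $i$-run computed from $w$, $s$ and $c$, and let it be $0$ if there is no such request.

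\s{The verification.} Let $x\in[S]\cap\Club_{F_i}$, with witness $C$. First, $x$ is Cohen generic over $V$. Indeed, let $U\subseteq\dlk$ be dense open in $V$. By (\ref{extend}) we can define $\sigma*s$ by appending a pair whose pattern $u$ satisfies $s\cc\seq j\cc u_j\in U$ for both $j$. Lemma \ref{good} (1), applied to the club of levels at which $x$ splits in $S$, shows that $x$ meets $U$.

Next, by induction on $\nu<\kappa$, the $i$-run does not stop and some initial segment of $x$ accepts $p^+_\nu$. At successor steps this follows from Claim 2 and the genericity of $x$. At a limit step, $\delta=\gamma_\nu$ lies in $C$ and $x\till\delta$ splits in $S$. The request $j$ exists since $b(\delta)$ is safe for $p_\nu$. As $x(\delta)=F_i(x\till\delta,C\cap\delta)=j$, the node $t_j$ lies on $x$.

Finally we apply Lemma \ref{good} (2) to the conditions $p_\nu$ for limit $\nu$, indexed by the club of the corresponding $\gamma_\nu$. Given $\sigma$ and $q$, choose a node $t$ of length greater than $|\sigma|$ which accepts $q$, and write $t=t\till(|\sigma|+1)\cc v$. By (\ref{extend}), let $\sigma*q=\sigma\cc\seq{(u,q)}\in\IA$ with $u_0,u_1\supseteq v$. Suppose that $q\leq p_\nu$ and $(w\till\gamma_\nu)*q\subseteq w$. Then $t$ extends $x\till\gamma_\nu$, so one of $t_0,t_1$ extends $t$, and hence $p^+_\nu=q$. Thus the $p_\nu$ generate a good filter $g$, and $x=\dot x_i^g\in A_i$.
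\end{proof}

\begin{Cor}\label{two}
In both models, $\G(\IS_\kappa)$ holds if and only if no set in $\G$ separates two binary twisted club filters. For inaccessible $\kappa$ this is also equivalent to $\G(\IV_\kappa)$.
\end{Cor}

\begin{proof}
Combine Theorem \ref{sacks} with Lemma \ref{positive}.
\end{proof}

\begin{Cor}\label{basis}
In the Solovay model, if a definable set is non-measurable for one of the six forcings, then one of its continuous preimages separates $\Thr_1$ from $\Thr_0$. In particular, Solovay sets are measurable for all six.
\end{Cor}

\begin{proof}
Apply Theorem \ref{four}, or Corollary \ref{two} and Observation \ref{universal}, to the class of continuous preimages of the set. The last assertion follows from Theorem \ref{main}.
\end{proof}

\subsection{Splitting on positive sets}

A $\kappa$-Silver tree is given by a partial function $h$ from $\kappa$ to $2$ whose \emph{free set} $\kappa\setminus\mathrm{dom}(h)$ is a club. Write $[h]$ for the set of total extensions of $h$. If the free sets are required to lie in a proper filter, then that filter is a non-measurable set: fill the free set once with ones and once with zeros. For the positive sets of an ideal the situation is the opposite.

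\begin{Thm}\label{coideal}
Work in the Cohen model or the Solovay model, with $\kappa$ not necessarily inaccessible. Let $I$ be any ideal on $\kappa$ containing the bounded sets, and let $A\subseteq\dk$ be definable. Every partial function with an $I$-positive free set has an extension $h$ with an $I$-positive free set such that $[h]\subseteq A$ or $[h]\cap A=\varnothing$.
\end{Thm}

\begin{proof}
Transferring $A$ and $I$ along the increasing enumeration of the free set, we may assume that the given function is empty. Assume also that the parameters of $A$ are in $V$. Let $t\in\dlk$ decide whether $\IK$ forces the Cohen $\kappa$-real into $A$. Then all good Cohen $\kappa$-reals extending $t$ lie on the same side of $A$.

Let $w=\seq{(c(\alpha),d(\alpha))\mid\alpha<\kappa}$ be a good generic branch of $(2\times2)^{<\kappa}$. For some $k<2$ the set $E=\{\alpha\geq|t|\mid c(\alpha)=k\}$ is $I$-positive. Let $h$ have free set $E$, extend $t$, and agree with $d$ elsewhere. Given $x\in[h]$, apply Lemma \ref{good} (2) to $p_\delta=x\till\delta$ for $\delta\geq|t|$, where $\sigma*q$ is $\sigma$ followed by the pairs $(1-k,q(\alpha))$ for $|\sigma|\leq\alpha<|q|$. If $q\supseteq x\till\delta$ and $(w\till\delta)*q\subseteq w$, then $q\subseteq x$. So every $x\in[h]$ is a good Cohen $\kappa$-real extending $t$.
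\end{proof}

For $I=\NS$ and inaccessible $\kappa$ this is due to Laguzzi, who asked in \cite[Q.1]{Lag} whether it can be achieved for successor $\kappa$. A version for a normal measure, due to Friedman and Laguzzi, is announced in \cite[Section 5]{FKK}.

\section{The club filter is not the only counterexample}\label{s6}

We now show that the twist cannot be removed from Corollary \ref{basis}, in any model. For the two models above this can be extracted from L\"ucke and Schlicht \cite{LS}, at least for the Baire property and continuous reductions. They construct injective continuous images of $\kk$ without the Baire property, and show that in these models the club filter is not an injective continuous image of a closed set. They also show that in $L$ every $\SIGMA^1_1$ set is such an image, so a proof in ZFC needs a further idea.

\begin{Thm}\label{zfc}
There is a $\SIGMA^1_1$ set $A\subseteq\kk$, non-measurable for each of $\IC_\kappa$, $\IM_\kappa$, $\IL_\kappa$ and $\IR_\kappa$, such that $f^{-1}[A]$ does not separate $\Club$ from $\NS$ for any Baire measurable $f:\dk\to\kk$.
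\end{Thm}

In particular, neither the club filter nor its restriction to any stationary set is reducible to $A$ or to its complement. The proof divides into two cases according to the behaviour of the following sets.

\begin{Def}
A set $D\subseteq\kk$ is \emph{guessable} if there is $\gamma:\klk\to2$ such that for every $z\in\kk$ there are club many $\delta$ for which $\gamma(z\till\delta)=1\Leftrightarrow z\in D$.
\end{Def}

Clearly guessable sets are $\DELTA^1_1$.

\begin{Lem}\label{guess}
No Baire measurable preimage of a guessable set separates $\Club$ from $\NS$.
\end{Lem}

\begin{proof}
Suppose that $f^{-1}[D]$ does. By Lemma \ref{lipschitz} we may assume that $f$ is Lipschitz. Then $a(\delta)=1-\gamma(f(a)\till\delta)$ defines $a\in\dk$ by recursion. If $f(a)\in D$ then $a\in\NS$, and if $f(a)\notin D$ then $a\in\Club$. Both are impossible.
\end{proof}

Fix $\rho:\kappa\to\kappa$ with all fibres stationary, and let $H$ be the binary twist with $H(s,c)=1$ if and only if $\rho(|s|)\in c$. If $C$ is a witness for $x\in\Club_H$, then $x$ is constant on $\rho^{-1}\{\xi\}$ modulo a nonstationary set, and the value is $1$ exactly when $\xi\in C$. So the witness is unique, and $\Club_H\cap\NS=\varnothing$. By Lemma \ref{positive}, $\Club_H$ is neither $\IS_\kappa$- nor $\IV_\kappa$-measurable.

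\begin{Lem}\label{rigid} $\;$
\begin{enumerate}
\item If all guessable sets have the Baire property, then no Baire measurable preimage of $\Thr_1$ in $\dk$ separates two binary twisted club filters.
\item If all $\DELTA^1_1$ sets have the Baire property, then no Baire measurable preimage of $\Club_H$ separates $\Club$ from $\NS$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $A$ be $\Thr_1$ or $\Club_H$, respectively. By Lemma \ref{lipschitz} it is enough to consider a Lipschitz $f$ and a binary twist $F$ with $f[\Club_F]\subseteq A$, where $F$ is constant in part 2. We show that $f^{-1}[A]$ is comeager in a basic open set. By Lemma \ref{positive} it then meets every binary twisted club filter.

Let $\seq{v_\xi\mid\xi<\kappa}$ enumerate $\dlk$. For $u\in\klk$ define $s_u,s^+_u\in\dlk$ by letting $s_\varnothing=\varnothing$, taking unions at limits, and setting
$$s^+_u=s_u\cc\seq{F(s_u,\{|s_{u\till\alpha}|\mid\alpha<|u|\})},\qquad s_{u\cc\seq\xi}=s^+_u\cc v_\xi.$$
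For $z\in\kk$ the real $a_z=\bigcup_\alpha s_{z\till\alpha}$ lies in $\Club_F$. Let $W(z)$ be the unique witness for $f(a_z)\in A$, and let $D_\xi=\{z\mid\xi\in W(z)\}$.

By uniqueness, the sets $D_\xi$ are $\DELTA^1_1$. In part 1 they are even guessable. Indeed, for club many $\delta$ we have $|s_{z\till\delta}|=\delta\in W(z)$, and then $z\till\delta$ determines $a_z\till(\delta+1)$ and hence $f(a_z)(\delta)=\code{1,W(z)\cap\delta}$. So in both parts all $D_\xi$ have the Baire property.

Say that $u$ \emph{includes} $\xi$ if $D_\xi$ is comeager in $[u]$, and \emph{excludes} $\xi$ if $D_\xi$ is meager in $[u]$. In either case $u$ \emph{decides} $\xi$. There is a comeager set $Z$ such that for $z\in Z$, every $\xi$ is decided by an initial segment of $z$, and all such decisions agree with $W(z)$. Every $t\supseteq s^+_u$ equals some $s_{u\cc\seq\xi}$. Taking a long initial segment of an element of $Z\cap[u\cc\seq\xi]$, we obtain:
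\begin{itemize}
\item[$(*)$] If $t\supseteq s^+_u$ and $\alpha<\kappa$, there is $u'\supseteq u$ with $s_{u'}\supseteq t$ which decides all ordinals up to and including $\alpha$, and includes some ordinal strictly between $\alpha$ and $|s_{u'}|$.
\end{itemize}
Two nodes $u,u'$ \emph{conflict} if they decide some ordinal in opposite ways while $s^+_u$ and $s^+_{u'}$ are comparable.

\s{Claim.} \emph{There is a node $u_0$ no two extensions of which conflict.}

\begin{proof}[Proof of Claim]
In part 2 there are no conflicts at all. Otherwise, extend two conflicting nodes alternately for $\kappa$ steps, each time making the new $s_u$ extend the current $s^+_{u'}$ of the other node, and arrange that both unions lie in $Z$. This can be continued at limit stages, since there $s_u=s_{u'}$ and so $s^+_u=s^+_{u'}$, the twist being constant. We obtain $z,z'$ with $a_z=a_{z'}$ and $W(z)\neq W(z')$, which is absurd.

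In part 1, suppose that every node has two conflicting extensions. Take conflicting nodes $u^0$ and $u$. Extend $u$ so that $s_u\supseteq s^+_{u^0}$, and take conflicting extensions $u^1,u^2$ of the result. Then $u^0,u^1,u^2$ conflict pairwise. Extend them in rotation $\omega$ times by $(*)$. Each time let $t$ be the longest of the three current nodes $s^+_{u^k}$, and let $\alpha$ exceed $|t|$ and the ordinals responsible for the conflicts.

The three unions have the same node $s_u$, say of length $\delta$. Extend them to $z_0,z_1,z_2\in Z$. Then $\delta$ is a limit point of each $W(z_k)$, and the three sets $W(z_k)\cap\delta$ are distinct. So $f(a_{z_k})(\delta)=\code{1,W(z_k)\cap\delta}$ takes three values. But $a_{z_k}\till(\delta+1)$ takes at most two values and $f$ is Lipschitz, a contradiction.
\end{proof}

For $a\supseteq s^+_{u_0}$ let $U_a=\{u\supseteq u_0\mid s^+_u\subseteq a\}$, and let $W_a$ be the set of ordinals included by some member of $U_a$. By $(*)$, for comeager many $a\in[s^+_{u_0}]$ the following holds: for every $\alpha$, some $u\in U_a$ with $|s_u|>\alpha$ decides all ordinals ${\leq}\alpha$ and includes a larger one.

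Fix such $a$, $\alpha$ and $u$, and let $z\in Z\cap[u]$. Members of $U_a$ do not conflict, so $W_a$ and $W(z)$ agree on $\alpha+1$. Also $a$ and $a_z$ agree on $\alpha+1$, and hence so do $f(a)$ and $f(a_z)$. As $\alpha$ was arbitrary, $W_a$ is a club witnessing $f(a)\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
If some guessable set lacks the Baire property, let $A'$ be such a set. Otherwise let $A'=\Thr_1$. In both cases $A'$ is $\SIGMA^1_1$ and lacks the Baire property. By Lemma \ref{guess} or Lemma \ref{rigid} (1), no Baire measurable preimage of $A'$ separates $\Club$ from $\NS$. Let $A$ be the continuous preimage of $A'$ given by Lemma \ref{cohen}.
\end{proof}

\begin{Cor}\label{strict}
The following hold in the Cohen model and in the Solovay model.
\begin{enumerate}
\item The class $\G$ of continuous preimages of $\Thr_1$ satisfies $\G(\IS_\kappa)$, and $\G(\IV_\kappa)$ if $\kappa$ is inaccessible, but not $\G(\IC_\kappa)$.
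\item No Baire measurable preimage of $\Club_H$ separates $\Club$ from $\NS$. So the twists in Theorem \ref{sacks} cannot be taken to be constant.
\end{enumerate}
\end{Cor}

\begin{proof}
Combine Fact \ref{models} (3), Lemma \ref{rigid} and Corollary \ref{two}.
\end{proof}

Figure \ref{diagram} summarizes the situation in the Solovay model. The upper arrow reverses for $\kappa=\omega_1$, and the lower arrow does not reverse for any $\kappa$.

\begin{figure}[ht]
$$\begin{array}{c}
\text{all sets in $\G$ are Solovay sets}\\[3pt]
\Downarrow\\[3pt]
\G(\IR_\kappa)\Longleftrightarrow\G(\IL_\kappa)\Longleftrightarrow\G(\IC_\kappa)\Longleftrightarrow\G(\IM_\kappa)\\[3pt]
\Downarrow\\[3pt]
\G(\IV_\kappa)\Longleftrightarrow\G(\IS_\kappa)
\end{array}$$
\caption{Classes of definable sets closed under continuous preimages.}\label{diagram}
\end{figure}

\section{Open Questions}\label{s7}

Theorem \ref{zfc} covers four of the six forcings. For Sacks and Silver forcing we have the corresponding result only when all $\DELTA^1_1$ sets have the Baire property.

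\begin{Question}
Is it consistent that every $\SIGMA^1_1$ set which is not $\IS_\kappa$-measurable has a continuous preimage separating $\Club$ from $\NS$?
\end{Question}

The remaining questions concern the sharpness of the positive results.

\begin{Question} $\;$
\begin{enumerate}
\item Can the equivalence in Corollary \ref{omega1} hold in the Solovay model for some $\kappa>\omega_1$?
\item Can the family of binary twists in Corollary \ref{two} be replaced by a single pair?
\item Is an inaccessible above $\kappa$ needed for the Laver and Mathias cases of Theorem \ref{four}?
\end{enumerate}
\end{Question}

\begin{thebibliography}{99}

\bibitem{BBFM} J.~Brendle, A.~Brooke-Taylor, S.~D.~Friedman, D.~Montoya, Cicho\'n's diagram for uncountable cardinals, Israel J. Math. 225 (2018). arXiv:1611.08140.

\bibitem{Cum} J.~Cummings, Iterated forcing and elementary embeddings, in: Handbook of Set Theory, Springer, 2010, 775--883.

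\bibitem{FHK} S.~D.~Friedman, T.~Hyttinen, V.~Kulikov, Generalized descriptive set theory and classification theory, Mem. Amer. Math. Soc. 230 (2014), no.~1081.

\bibitem{FKK} S.~D.~Friedman, Y.~Khomskii, V.~Kulikov, Regularity properties on the generalized reals, Ann. Pure Appl. Logic 167 (2016) 408--430. Numbering as in arXiv:1408.5582.

\bibitem{HS} A.~Halko, S.~Shelah, On strong measure zero subsets of ${}^\kappa2$, Fund. Math. 170 (2001) 219--229.

\bibitem{KKLW} Y.~Khomskii, M.~Koelbing, G.~Laguzzi, W.~Wohofsky, Laver trees in the generalized Baire space. arXiv:2009.01886.

\bibitem{Lag} G.~Laguzzi, Generalized Silver and Miller measurability, Math. Log. Quart. 61 (2015). arXiv:2008.02922.

\bibitem{Lag2} G.~Laguzzi, Uncountable trees and Cohen $\kappa$-reals, J. Symb. Log. 84 (2019). arXiv:2008.04994.

\bibitem{LS} P.~L\"ucke, P.~Schlicht, Continuous images of closed sets in generalized Baire spaces, Israel J. Math. 209 (2015) 421--461.

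\bibitem{Sch} P.~Schlicht, Perfect subsets of generalized Baire spaces and long games, J. Symb. Log. 82 (2017) 1317--1355.

\bibitem{SS} P.~Schlicht, D.~Szir\'aki, The open dihypergraph dichotomy for generalized Baire spaces and its applications. arXiv:2301.13274.

\bibitem{Sol} R.~M.~Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, Ann. of Math. 92 (1970) 1--56.

\end{thebibliography}

\end{document}
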